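\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\title{Almost all snarks have colouring defect 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A snark is a $2$-connected cubic graph with no
$3$-edge-colouring. We determine the asymptotic number of
snarks. Among the labelled cubic graphs of order $n$, the
proportion of snarks is asymptotic to $\frac{128}{81}n^{-3}$,
and that of nontrivial snarks (cyclically $4$-edge-connected,
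with girth at least~$5$) to $\frac{16384}{243}e^{-10/3}n^{-6}$.
We prove that almost all snarks, and almost all nontrivial
snarks, have colouring defect $3$ and satisfy the
Berge--Fulkerson conjecture. The first of these properties was
suggested by Karab\'a\v{s}, M\'a\v{c}ajov\'a, Nedela, and
\v{S}koviera. The results follow from a general theorem: up to
an error probability smaller than any prescribed power of $1/n$,
a connected random cubic graph fails to be $3$-edge-colourable
only if one of its subgraphs of bounded order does.
\end{abstract}
\subjclass[2020]{05C15 (Primary) 05C30, 05C70, 05C80 (Secondary)}
\maketitle

\section{Introduction}

\noindent Almost all cubic graphs are Hamiltonian \cite{RW}, and
hence $3$-edge-colourable. Those that are $2$-connected and not
$3$-edge-colourable are called \emph{snarks}; a snark is
\emph{nontrivial} if it is cyclically $4$-edge-connected and has
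girth at least $5$. Several central conjectures on cubic graphs
are open only for snarks. One of them is the conjecture of Berge
and Fulkerson that every bridgeless cubic graph has a
\emph{Fulkerson cover}, a list of six perfect matchings
containing each edge exactly twice. It is therefore natural to
ask how many snarks there are, and what a typical snark looks
like.

The \emph{colouring defect} of a cubic graph is the least number
of edges missed by the union of three perfect matchings. It was
introduced by Steffen \cite{St}, who showed that it is at least
$3$ for every snark. Karab\'a\v{s}, M\'a\v{c}ajov\'a, Nedela,
and \v{S}koviera \cite{KMNS1} developed a structure theory of
snarks with defect~$3$, and verified Berge's conjecture for them
\cite{KMNS2,KMNS3}. Using the catalogue of Brinkmann et al.\
\cite{BGHM}, they found that more than $99.999\%$ of the
nontrivial snarks with at most $36$ vertices have defect~$3$. In
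\cite[Section~1]{KMNS3} they suggest that almost all snarks may
have this property.

The known results on $3$-edge-colourings of random cubic graphs
\cite{RW,Jan,MRRW} do not decide such a question. They hold with
probability tending to~$1$, and all snarks lie in the
exceptional set. Planting a small uncolourable subgraph produces
many snarks, but one has to show that snarks which are
uncolourable for a global reason are fewer still. To our
knowledge, not even the order of magnitude of the number of
snarks has been determined.

In Theorem~\ref{thm:local} we show that, for every fixed $k$,
all but a fraction $o(n^{-k})$ of the connected cubic graphs of
order $n$ either are $3$-edge-colourable or contain an
uncolourable subgraph with at most $3k$ vertices. This reduces
the enumeration of snarks with any prescribed cyclic
connectivity and girth to finding certain smallest uncolourable
graphs (Theorem~\ref{thm:general}).

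In Theorem~\ref{thm:count} we carry this out for the two
standard classes. If $g_n$ is the number of labelled cubic
graphs of order $n$, then the numbers of snarks and of
nontrivial snarks are asymptotic to
\[
\frac{128}{81}\cdot\frac{g_n}{n^3}
\qquad\text{and}\qquad
\frac{16384}{243}\,e^{-10/3}\cdot\frac{g_n}{n^6},
\]
respectively. In Theorem~\ref{thm:fulkerson} we prove that in
both classes almost every graph has defect $3$ and admits a
Fulkerson cover.

The proof of Theorem~\ref{thm:local} expresses the number of
colourings as the value at $z=1$ of a polynomial whose terms
correspond to subgraphs of minimum degree at least $2$. This is
an instance of the loop expansion of Chertkov and Chernyak
\cite{CC}. At $z=1$ large subgraphs cannot be neglected. The key
step, Proposition~\ref{prop:moment}, shows that they have a
predictable effect: with overwhelming probability the value at
$1$ is very nearly four times the value extrapolated from points
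just below~$1$, where only small subgraphs matter. Evaluating a
partition function from its low-order terms is in the spirit of
Barvinok's method \cite{Bar}, and the role of rare dense
subgraphs resembles that of tangles in Friedman's work on
eigenvalues \cite{Fr}.

The paper is arranged as follows. Section~\ref{sec:prelim}
contains definitions and known facts. Section~\ref{sec:poly}
introduces the polynomial and proves the extrapolation formula.
Section~\ref{sec:reduction} evaluates the contribution of small
subgraphs. The enumeration theorems are proved in
Section~\ref{sec:main} and applied to defect and Fulkerson
covers in Section~\ref{sec:fulkerson}. We end with remarks on
the scope of the results.

\section{Preliminaries}\label{sec:prelim}

\noindent Graphs are finite and simple, while \emph{multigraphs}
may have loops and parallel edges. All degrees are at most $3$,
and \emph{colourable} means $3$-edge-colourable. A subgraph $S$
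is identified with its edge set, so $|S|$ is its number of
edges. For a set $X$ of vertices spanning $e(X)$ edges we put
$\partial(X)=3|X|-2e(X)$. In a cubic graph this is the number of
edges leaving $X$. We call $X$ \emph{cyclic} if it spans a
circuit. A cubic graph is \emph{cyclically $t$-edge-connected}
if $\partial(X)\ge t$ whenever $X$ and its complement are
cyclic. For $t=2$ this is the same as being $2$-connected.

The \emph{excess} of a graph $S$ is $\ex(S)=|S|-|V(S)|$. A graph
is \emph{leafless} if all its degrees are at least $2$; this
includes the empty graph. A \emph{thread} is a path, possibly
closed, whose ends are $3$-valent and whose inner vertices are
$2$-valent. A leafless graph $S$ has $2\ex(S)$ vertices of
degree~$3$. It is the union of $3\ex(S)$ threads and of some
number $c(S)$ of components that are circuits.

\begin{lemma}\label{lem:union}
Let $H$ and $S$ be leafless subgraphs of a graph, with $S$
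connected and $S\not\subseteq H$. If $S$ meets $H$ or has
positive excess, then $\ex(H\cup S)>\ex(H)$.
\end{lemma}

\begin{proof}
If $S$ and $H$ are disjoint, their excesses add up. Otherwise
each vertex of $S$ outside $H$ is incident with at least two
edges of $S\setminus H$, and some edge of $S\setminus H$ has an
end in $H$. So we add more edges than vertices.
\end{proof}

An \emph{obstruction} is an uncolourable graph all of whose
proper subgraphs are colourable; such graphs are also called
$3$-critical. We define multigraph obstructions in the same way.
They are $2$-edge-connected. We need the following known facts,
in which $Pg$ is the Petersen graph and $P^*$ is $Pg$ with one
vertex deleted.

\begin{enumerate}[(F1)]
\item In an obstruction, no two $2$-valent vertices are adjacent
or have a common neighbour. This is a case of Vizing's adjacency
lemma \cite{Viz}. So an obstruction of excess $j$ has $j\ge1$,
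at most $j$ vertices of degree $2$, and at most $3j$ vertices.
\item No obstruction has even order smaller than $22$ \cite{BS}.
\item $Pg$ is the only $2$-edge-connected uncolourable cubic
multigraph with at most $10$ vertices, and $P^*$ is an
obstruction.
\item The cyclically $5$-edge-connected snarks with at most $22$
vertices are $Pg$, the flower snark $J_5$, and the two Loupekine
snarks. They are \emph{critical}, that is, deleting any two
adjacent vertices leaves a colourable graph \cite{BGHM,MRS}.
\end{enumerate}

A graph whose vertex set has $\partial=4$ becomes a
\emph{$4$-pole} when four dangling edges are attached so as to
make all degrees $3$. By parity, a colouring of a $4$-pole has
one of four \emph{types}: either all dangling edges have the
same colour, or they form two differently coloured pairs, which
can happen in three ways. A Kempe switch on a suitable chain
between dangling edges changes the type. Hence every colourable
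$4$-pole admits at least two types.

Let $I$ be the graph, or $4$-pole, obtained from $Pg$ by
deleting two adjacent vertices $u$ and $v$. Its dangling edges
form two \emph{pairs}, according to whether they led to $u$ or
to $v$. As $I$ is colourable and $Pg$ is not, $I$ admits exactly
the two types in which each pair is monochromatic. The $4$-pole
formed by $u$ and $v$ admits exactly the other two.

Throughout, $n$ is even and tends to infinity, $m=3n/2$, and
$G_n$ is a uniformly random cubic graph on $\{1,\dots,n\}$. The
words ``almost all'' refer to labelled graphs. A quantity is
\emph{negligible} if it is $O(n^{-a})$ for every fixed~$a$. We
use the \emph{pairing model}, see \cite{Wor}: each vertex has
three half-edges, and the half-edges are matched in one of the
$(3n-1)!!$ possible ways, chosen uniformly. The numbers of
circuits of lengths $i=1,2,\dots$ converge to independent
Poisson variables with means $2^{i-1}/i$. The multigraph is thus
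simple with probability tending to $e^{-2}$, and conditioned on
this event it is distributed as $G_n$. In particular,
$g_n\sim e^{-2}(3n-1)!!/6^n$. For $d\ge3$ put
$p_d=\exp(-\sum_{i=3}^{d-1}2^{i-1}/i)$.

\begin{lemma}\label{lem:copies}
Let $K$ be leafless, and let $X_K$ count its copies in $G_n$.
\begin{enumerate}[\rm (i)]
\item Uniformly for $|K|\le n^{1/3}$ we have
$\E X_K=O\bigl(2^{|K|}n^{-\ex(K)}/|\Aut K|\bigr)$.
\item If $K$ is fixed and has girth at least $d$, then
\[
\E\bigl[X_K\cdot\mathbf 1_{\{G_n\text{ has girth}\ \ge d\}}\bigr]
\sim p_d\,\frac{2^{|V(K)|}}{|\Aut K|\,(3n)^{\ex(K)}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
There are $(1+o(1))(6n)^{|V(K)|}/|\Aut K|$ possible copies in
the pairing model, and each occurs with probability
$(1+o(1))(3n)^{-|K|}$. This gives~(i). For (ii), condition on
one copy. The expected number of further circuits of bounded
length meeting it is $O(1/n)$, by Lemma~\ref{lem:union}. The
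circuits disjoint from it have the same limiting factorial
moments, and hence the same Poisson limits, as without
conditioning. So the conditional probability of girth at least
$d$ tends to $e^{-2}p_d$. Now divide by the probability of being
simple.
\end{proof}

\section{The loop polynomial of a cubic graph}\label{sec:poly}

\noindent Let $G$ be a cubic multigraph. Independently at each
vertex, assign the colours $1,2,3$ to the three half-edges by a
uniformly random bijection. Put $\xi(a,b)=2$ if $a=b$, and
$\xi(a,b)=-1$ otherwise. For an edge $e$ whose halves receive
colours $a$ and $b$, let $\xi_e=\xi(a,b)$. For a subgraph $H$
define
\[
w(H)=\E\prod_{e\in H}\xi_e,\qquad
\Xi_H(z)=\E\prod_{e\in H}(1+z\xi_e)=\sum_{S\subseteq H}w(S)z^{|S|}.
\]
We call $\Xi=\Xi_G$ the \emph{loop polynomial} of $G$. The
factor $1+\xi_e$ equals $3$ if the halves of $e$ agree and $0$
otherwise. Therefore $\Xi_H(1)>0$ if and only if $H$ is
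colourable.

\begin{lemma}\label{lem:weights}
The following hold.
\begin{enumerate}[\rm (i)]
\item The function $w$ is multiplicative over components, and
vanishes on subgraphs that are not leafless.
\item A circuit of length $\ell$ has $w=2(-1/2)^\ell$. Every
leafless $S$ satisfies
\[|w(S)|\le\bar w(S):=64^{\ex(S)}\,2^{c(S)-|S|}.\]
\item If $H$ is leafless and colourable, $c(H)=0$, and
$\ex(H)\le k$, then $\Xi_H(1)\ge 6^{-2k}(3/4)^{3k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows from independence and from
$\sum_b\xi(a,b)=0$. If $(b,b')$ is a random pair of distinct
colours, then $\E[\xi(a,b)\xi(b',a')]=-\xi(a,a')/2$. Consider a
thread of length $\ell$, and fix the colours $a$ and $a'$ of its
first and last half-edges. By induction, the product of the
$\xi_e$ along it has conditional expectation
$(-1/2)^{\ell-1}\xi(a,a')$. A circuit can be treated as a closed
thread, for which $a\ne a'$. This proves (ii).

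In the same way, the product of the $1+\xi_e$ along a thread has
conditional expectation $1+(-1/2)^{\ell-1}\xi(a,a')$, which is
either $0$ or at least $3/4$. Fix a colouring of $H$. With
probability at least $6^{-2k}$ the bijections at the $3$-valent
vertices of $H$ agree with it, and then no thread contributes
$0$. This proves (iii).
\end{proof}

We shall estimate $\Xi(1)$ from nearby values. Put
\[
\ell_0=\lceil\log^2n\rceil,\qquad \eta=(\log n)^{-4},\qquad
N=\bigl\lceil\log n/\sqrt{\log\log n}\,\bigr\rceil,
\]
so that $2^N=n^{o(1)}$ while $(\log n)^{-N}$ is negligible. With
$z_i=1-i\eta$, define the \emph{extrapolated value} of a
function $h$ to be
\[
\Ext h=\sum_{i=1}^N(-1)^{i-1}\binom Ni h(z_i).
\]

\begin{lemma}\label{lem:diff}
If $n$ is large and $h$ is analytic with $|h|\le M$ on the disc
$|z-1|\le1/\ell_0$, then $|h(1)-\Ext h|\le M(\log n)^{-N}$.
\end{lemma}

\begin{proof}
The number $h(1)-\Ext h$ is an $N$th finite difference with step
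$\eta$. Its modulus is at most $\eta^N$ times the maximum of
$|h^{(N)}|$ on $[z_N,1]$. By Cauchy's estimate this is at most
$M\,N!\,(2\ell_0\eta)^N\le M(\log n)^{-N}$.
\end{proof}

For a $3\times3$ matrix $Y$ let $\|Y\|$ be its Frobenius norm,
and let $f(Y)=\frac92\per Y$, where $\per$ is the permanent. Let
$\mathbf u_1=(1,1,1)^T/\sqrt3$, and let $\mathbf u_2$,
$\mathbf u_3$, $\mathbf u_4$ arise from it by changing the sign
of one coordinate. The next lemma is a special case of an
inequality of Carlen, Lieb, and Loss \cite{CLL}, for which there
is a short proof.

\begin{lemma}\label{lem:per}
Every complex $3\times3$ matrix satisfies $|f(Y)|\le\|Y\|^3$. If
$Y$ is real and $\|Y\|=1$, equality holds only for the matrices
$\pm\mathbf u_s\mathbf u_{s'}^T$.
\end{lemma}

\begin{proof}
Let $a,b,c$ be the rows of $Y$. Then
\[
\sum_{i<j}|a_ib_j+a_jb_i|^2
=\|a\|^2\|b\|^2+|\langle a,b\rangle|^2-2\sum_i|a_ib_i|^2
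\le\tfrac43\|a\|^2\|b\|^2,
\]
because $\sum_i|a_ib_i|^2\ge|\langle a,b\rangle|^2/3$. Expanding
along the third row gives
$|\per Y|\le\frac2{\sqrt3}\|a\|\|b\|\|c\|\le\frac29\|Y\|^3$. For
real $Y$, equality forces $a=\pm b$ with all $|a_i|$ equal, and
by symmetry $a=\pm c$.
\end{proof}

\begin{proposition}\label{prop:moment}
Let $\Xi(z)=\sum_ja_jz^j$ be the loop polynomial of $G_n$. Then
$\E\sum_ja_j^2=O(n^4)$, and $\E\bigl(\Xi(1)-4\,\Ext\Xi\bigr)^2$
is negligible.
\end{proposition}

\begin{proof}
Conditioning on simplicity increases these expectations by at
most a constant factor, so we work in the pairing model. For a
complex symmetric $3\times3$ matrix $B$, let $\Psi(B)$ be the
average over all choices of the bijections of $\prod_e3B_{ab}$,
where $a$ and $b$ are the colours on the halves of~$e$. Put
\[
J_s=\mathbf u_s\mathbf u_s^T,\qquad
A_s(z)=J_s+\sqrt z\,(\Id-J_s).
\]
The entries of $A_1(z)^2$ are $(1+z\xi(a,b))/3$. If $D$ is
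diagonal with entries $\pm1$, then
$\Psi(DBD)=(\det D)^n\Psi(B)=\Psi(B)$, since each colour occurs
once at each vertex. Consequently
\begin{equation}\label{eq:four}
\Psi\bigl(A_s(z)^2\bigr)=\Xi(z)\qquad\text{for }s=1,2,3,4.
\end{equation}

\medskip\noindent
Claim 1. \emph{Let $X$ be uniform on the unit sphere of real
$3\times3$ matrices. There is a number $\beta_n=O(n^4)$ such
that, for all complex symmetric $A$ and $A'$,
\[
\E\bigl[\Psi(A^2)\Psi(A'^2)\bigr]=\beta_n\,\E\,f(AXA')^n .
\]}

\noindent\emph{Proof of Claim 1.} Let $\Gamma$ be a $3\times3$
matrix of independent standard real Gaussian variables, and let
$Y=A\Gamma A'$. Then
$\E[Y_{aa'}Y_{bb'}]=(A^2)_{ab}(A'^2)_{a'b'}$. We have
$6\per Y=\sum_{\sigma,\tau}\prod_iY_{\sigma(i)\tau(i)}$, with
$\sigma$ and $\tau$ ranging over the permutations of
$\{1,2,3\}$. Hence $(6\per Y)^n$ is a sum over two choices of a
bijection at every vertex, and each term is a product of $3n$
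entries of $Y$, one for each half-edge. By Wick's formula, the
expectation of such a product is the sum over all pairings of
the half-edges of the product of the corresponding covariances.
As $3^{2m}6^{-2n}6^n=(9/2)^n$, we obtain
\[
(3n-1)!!\;\E\bigl[\Psi(A^2)\Psi(A'^2)\bigr]=\E\,f(A\Gamma A')^n .
\]
The right-hand side equals
$\E\|\Gamma\|^{3n}\cdot\E\,f(AXA')^n$ by homogeneity, and
$\E\|\Gamma\|^{3n}=(3n+7)!!/105$. This proves Claim~1.

\medskip
For $|z|=1$ the matrix $A_1(z)$ is unitary. Claim~1 and
Lemma~\ref{lem:per} thus give $\E|\Xi(z)|^2\le\beta_n$, and the
first assertion follows from Parseval's identity.

For the second, let $\alpha$ range over the symbol $0$ and the
pairs $(s,i)$ with $1\le s\le4$ and $1\le i\le N$. Put
$B_0=\Id$, $\gamma_0=1$, $B_{(s,i)}=A_s(z_i)$, and
$\gamma_{(s,i)}=(-1)^i\binom Ni$. By \eqref{eq:four} we have
$\Xi(1)-4\Ext\Xi=\sum_\alpha\gamma_\alpha\Psi(B_\alpha^2)$. In
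view of Claim~1, it remains to prove the following.

\medskip\noindent
Claim 2. \emph{The sum
$\sum_{\alpha,\alpha'}\gamma_\alpha\gamma_{\alpha'}
f(B_\alpha XB_{\alpha'})^n$ is negligible, uniformly over real
$X$ with $\|X\|=1$.}

\medskip\noindent
\emph{Proof of Claim 2.} We first examine $X$ near
$\mathbf u\mathbf u^T$, where $\mathbf u=\mathbf u_1$. Write
\[
X=x\,\mathbf u\mathbf u^T+p\,\mathbf u^T+\mathbf u\,q^T+Z,
\]
where $p$, $q$, and the rows and columns of $Z$ are orthogonal
to $\mathbf u$. With $\rho^2=\|p\|^2+\|q\|^2+\|Z\|^2$ we have
$x=\sqrt{1-\rho^2}$. Let $T(a,b,c)$ be $\sqrt3/2$ times the
permanent with rows $a,b,c$, so that $f(X)=(T\otimes T)(X,X,X)$.
For $a,b\perp\mathbf u$ one has
\[
T(\mathbf u,\mathbf u,\mathbf u)=1,\qquad
T(\mathbf u,\mathbf u,a)=0,\qquad
T(\mathbf u,a,b)=-\tfrac12\langle a,b\rangle .
\]
Passing from $X$ to $A_1(z)XA_1(z')$ multiplies $p$, $q$, and
$Z$ by $\sqrt z$, $\sqrt{z'}$, and $\sqrt z\sqrt{z'}$,
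respectively. Therefore $f(A_1(z)XA_1(z'))$ equals
\[
1-\tfrac32\Bigl((1+z)\|p\|^2+(1+z')\|q\|^2
+\bigl(1-\tfrac{zz'}2\bigr)\|Z\|^2\Bigr)+O(\rho^3),
\]
uniformly for complex $z$ and $z'$ within distance $1/10$ of
$1$. The three coefficients in the bracket have real parts
greater than $1/3$. So the modulus of this expression is at most
$1$ for all sufficiently small $\rho$. Changing signs of rows or
columns preserves $|f|$. Hence each matrix
$\pm\mathbf u_s\mathbf u_{s'}^T$ has an open neighbourhood on
the sphere, independent of $n$, in which
\begin{equation}\label{eq:local}
|f(A_s(z)XA_{s'}(z'))|\le1
\qquad\text{whenever } |z-1|,|z'-1|\le1/10 .
\end{equation}
Since $\|(\Id-J_t)\mathbf u_s\|^2=8/9$ for $t\ne s$, we may also
assume that in this neighbourhood $\|(\Id-J_t)X\|^2\ge1/2$ for
$t\ne s$, and $\|X(\Id-J_t)\|^2\ge1/2$ for $t\ne s'$. Note that
$\sum_\alpha|\gamma_\alpha|\le2^{N+2}=n^{o(1)}$.

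\medskip\noindent
Case 1. \emph{$X$ lies in none of these neighbourhoods.} By
Lemma~\ref{lem:per} and compactness, $|f(X)|$ is bounded away
from $1$. All the $B_\alpha$ tend uniformly to $\Id$, so every
$f(B_\alpha XB_{\alpha'})^n$ is exponentially small.

\medskip\noindent
Case 2. \emph{$X$ lies in the neighbourhood of
$\pm\mathbf u_s\mathbf u_{s'}^T$.} If $\alpha=(t,i)$ with
$t\ne s$, then
$\|B_\alpha XB_{\alpha'}\|^2\le\|B_\alpha X\|^2\le1-\eta/2$. By
Lemma~\ref{lem:per} these terms have a negligible sum, and so do
those with $\alpha'=(t,j)$ and $t\ne s'$. Since $z_0=1$ and
$A_s(1)=\Id$, the remaining terms add up to
\[
\sum_{j=0}^N(-1)^j\binom Nj
\sum_{i=0}^N(-1)^i\binom Ni f\bigl(A_s(z_i)XA_{s'}(z_j)\bigr)^n .
\]
By \eqref{eq:local} and Lemma~\ref{lem:diff}, each inner sum has
modulus at most $(\log n)^{-N}$. This proves Claim~2 and the
proposition.
\end{proof}

\section{Reduction to small subgraphs}\label{sec:reduction}

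\noindent In this section $k\ge0$ is a fixed integer, on which
implied constants may depend, and $n$ is large. Put
\[
L=\lceil\log^7n\rceil,\quad
r=\Bigl\lfloor\frac{\log_2n}{6(k+1)^2}\Bigr\rfloor,\quad
R=3(k+1)r,\quad \varepsilon=\frac1{72(k+1)^2}.
\]
Thus $2^{-r}=O(n^{-12\varepsilon})$ and
$(k+1)R\le\frac12\log_2n$. For a cubic graph $G$, let $W$ be the
sum of $\bar w(S)$ over its leafless subgraphs with $|S|\le L$.

\begin{proposition}\label{prop:typical}
There are constants $\gamma>0$ and $s_0$ such that, with
probability $1-o(n^{-k})$, the graph $G_n$ has the following
properties.
\begin{enumerate}[\rm (P1)]
\item Every subgraph with at most $(k+1)R$ edges has excess at
most $k$.
\item $W\le n^\varepsilon$, and the subgraphs of excess at least
$k+2$ contribute at most $1/n$ to $W$.
\item $\partial(X)\ge\gamma|X|$ whenever $s_0\le|X|\le n/2$.
\item Every bipartite subgraph misses at least $\gamma m$ edges.
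\item $|\Xi(1)-4\Ext\Xi|\le1/n$, and all coefficients of $\Xi$
have modulus at most $n^{k+3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(P1) A minimal violating subgraph is leafless, has excess $k+1$,
and has no circuit component. There are $O(\log^{3k+3}n)$ such
graphs. By Lemma~\ref{lem:copies}(i), each occurs with
probability $O(n^{1/2}n^{-k-1})$.

(P2) Fix an integer $q>(k+1)/\varepsilon$, expand $W^q$, and
group the terms by the union $U$ of the $q$ subgraphs. A
leafless subgraph of $U$ is a union of threads and circuit
components of $U$. Hence the terms with union $U$ sum to at most
$A^{\ex(U)+c(U)}2^{-|U|}$, where $A$ depends only on $q$. There
are at most $(6j)^{3j}(qL)^{3j}$ leafless graphs of excess $j$
with at most $qL$ edges and no circuit component. Taking into
account the automorphisms that rotate and permute circuit
components, Lemma~\ref{lem:copies}(i) gives
\[
\E W^q=O\Bigl(\exp\Bigl(\sum_{\ell\le qL}\frac A\ell\Bigr)
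\sum_{0\le j\le qL}\Bigl(\frac{A(6q^2L^2)^3}n\Bigr)^{j}\Bigr)
=(\log n)^{O(1)}.
\]
The same estimate with $q=1$ and $j\ge k+2$ yields
$n^{-k-2+o(1)}$. Both assertions follow from Markov's
inequality.

(P3) We make the usual count, as in \cite{Bol}. Suppose that a
set of $s\le n/2$ vertices is left by $b\le\gamma s$ edges, and
let $a=(3s-b)/2$. In the pairing model, a given set of $2a$
half-edges is matched within itself with probability
$\binom ma/\binom{2m}{2a}\le1/\binom ma$. For $\gamma\le1/5$ we
have $0.4s\le a-s\le s/2$, whence
\[
\binom ma\ge\binom ns\binom{n/2}{a-s}\ge\binom ns(n/s)^{0.4s}.
\]
If $\gamma$ is small, then
$\sum_{b\le\gamma s}\binom{3s}b\le2^{0.1s}$. The expected number
of such sets is then at most $(s/n)^{0.3s}$. The sum over
$s_0\le s\le n/2$ is $o(n^{-k})$ for a large constant $s_0$.

(P4) Fix a bipartition of the vertices with $a$ half-edges on
one side. If fewer than $\gamma m$ edges lie within the sides,
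then $|a-m|\le\gamma m$. By symmetry we may regard the pairing
as fixed and the set of $a$ half-edges as random. The
probability is therefore at most
$2^m\sum_{i\le\gamma m}\binom mi/\binom{2m}a$, which is at most
$2^{-0.9m}$ for small $\gamma$. There are only $2^{2m/3}$
bipartitions.

(P5) Apply Markov's inequality to
Proposition~\ref{prop:moment}.
\end{proof}

\begin{lemma}\label{lem:paths}
Let $G$ be a connected cubic graph satisfying {\rm (P1)--(P4)}.
\begin{enumerate}[\rm (i)]
\item For $\ell\ge r$, there are $O(2^{\ell-r})$ paths of length
$\ell$ with given ends, and $O(2^{\ell-r})$ circuits of length
$\ell$ through a given vertex.
\item For $\ell_0<\ell\le L$, the number of circuits of length
$\ell$ is $(1+O(n^{-1/2}))2^{\ell-1}/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first $\ell-r+1$ edges can be chosen in at most
$3\cdot2^{\ell-r}$ ways. What remains is a path of length $r-1$
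with given ends. Suppose that there are more than $2^{k+1}$ such
paths. Their symmetric differences with a fixed one span a
subspace of the cycle space of dimension at least $k+2$. So some
$k+3$ of the paths have a union of excess at least $k+1$,
contrary to (P1).

(ii) By (P3), connectedness, and Cheeger's inequality (see
\cite{HLW}), the second adjacency eigenvalue of $G$ is bounded
away from $3$. Let $x$ be a unit eigenvector for the least
eigenvalue $-3+\theta$. Then $\sum_{uv}(x_u+x_v)^2=\theta$, and
hence $\sum_{uv}(|x_u|-|x_v|)^2\le\theta$. It follows that the
vector $(|x_u|)$ is within distance $O(\sqrt\theta)$ of the
constant positive unit vector. All but $O(\theta n)$ vertices
thus have $|x_u|\ge1/(2\sqrt n)$, and only $O(\theta n)$ edges
join vertices of equal sign. By (P4), $\theta$ is bounded away
from~$0$.

For an adjacency eigenvalue $\lambda$, let $\mu$ and $\mu'$ be
the roots of $y^2-\lambda y+2$. They are $2$ and $1$ for
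$\lambda=3$, and for all other $\lambda$ their moduli are
bounded by a constant smaller than $2$. We use two standard
formulas. First, the non-backtracking walks of length $j$ are
counted by a polynomial $q_j$ in the adjacency matrix, where
$q_1=\lambda$, $q_2=\lambda^2-3$, and
$q_{j+1}=\lambda q_j-2q_{j-1}$ for $j\ge2$, see \cite{ABLS}. For
$j\ge\ell_0/2$ there are therefore $O(2^j/n)$ such walks with
given ends. Second, by the Ihara--Bass formula \cite{Bass}, the
number of rooted directed closed walks of length $\ell$ that are
cyclically non-backtracking equals
\[
\sum_\lambda(\mu^\ell+\mu'^\ell)+O(n)=2^\ell(1+O(1/n)).
\]

If such a closed walk is not a circuit, one of its segments
traverses a circuit $C$ with $|C|\le\ell/2$. Given $C$, there
are $O(L^2)$ ways to choose that segment and the position of the
root, and $O(2^{\ell-|C|}/n)$ ways to complete the walk. The
total is $O(2^\ell L^2W/n)$. Each circuit of length $\ell$
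accounts for $2\ell$ of the other walks, and (ii) follows.
\end{proof}

\begin{proposition}\label{prop:colourable}
Let $G$ be a connected cubic graph of large order satisfying
{\rm (P1)--(P5)}. If $G$ contains no obstruction of excess at
most $k$, then $G$ is colourable.
\end{proposition}

\begin{proof}
Among the subgraphs with at most $(k+1)R$ edges choose $H$,
possibly empty, so as to maximise $\ex(H)-|H|/R$. Then $H$ is
leafless and $c(H)=0$. The maximum is nonnegative, so (P1) gives
$\ex(H)\le k$ and $|H|\le kR$. An obstruction contained in $H$
would have excess at most $k$, so $H$ is colourable.
Lemma~\ref{lem:union} and the choice of $H$ imply the following.

\medskip\noindent
Claim 1. \emph{If a connected leafless subgraph
$S\not\subseteq H$ meets $H$ or has positive excess, then
$|S|\ge R$.}

\medskip
Let $\mathcal C$ be the set of circuits of length at most $L$
that are vertex-disjoint from $H$. Let $\mathcal C_0$ consist of
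those of length at most $\ell_0$. Call a leafless subgraph
\emph{plain} if each of its components is contained in $H$ or
belongs to~$\mathcal C$.

\medskip\noindent
Claim 2. \emph{The sum of $\bar w(S)$ over the leafless
subgraphs with $|S|\le L$ that are not plain is at most
$n^{-10\varepsilon+o(1)}$.}

\medskip\noindent
\emph{Proof of Claim 2.} By (P2) we may restrict attention to
$\ex(S)\le k+1$. Choose a component $S_1$ that is not plain. The
other components contribute a factor of at most $W$, and
$\bar w(S_1)=O(2^{-|S_1|})$. It is thus enough to show that the
sum of $2^{-|S_1|}$ over all possible $S_1$ is $O(WL^32^{-r})$.

By Claim~1, either $S_1$ is a circuit of length at least $r$
meeting $H$, or it has a thread of length at least $r$. We apply
Lemma~\ref{lem:paths}(i) in each case. The circuits contribute
$O(L^22^{-r})$. If the long thread has distinct ends, its
removal leaves a leafless graph. Summing over this graph, the
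two ends, and the length of the thread gives $O(WL^32^{-r})$. If
the thread is closed, we obtain a leafless graph by removing it
together with the other thread at its end. The latter thread
starts at one of at most $L$ vertices, and the paths starting at
a given vertex have total weight $\sum2^{-|P|}=O(L)$. We again
get $O(WL^32^{-r})$. This proves Claim~2.

\medskip\noindent
Claim 3. \emph{Let $\delta$ be the sum of $|w(C)w(C')|$ over the
pairs of distinct intersecting circuits of $\mathcal C$. Then
$\delta\le n^{-11\varepsilon+o(1)}$. Moreover,
$\sum_{C\in\mathcal C_0}|w(C)|\le3\varepsilon\log n$.}

\medskip\noindent
\emph{Proof of Claim 3.} By Claim~1, one of two such circuits
has length at least~$r$. Choose first the other circuit and a
common vertex. Lemma~\ref{lem:paths}(i) gives
$\delta=O(WL^22^{-r})$.

If the second assertion fails, take
$\mathcal D\subseteq\mathcal C_0$ for which $\sum|w(C)|$ lies
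between $3\varepsilon\log n$ and $3\varepsilon\log n+1$. Select
each $C\in\mathcal D$ independently with probability
$|w(C)|/(1+|w(C)|)$. The selected circuits are pairwise disjoint
with probability at least $1-\delta$, and their expected total
length is $O(\log^3n)=o(L)$. Therefore
\[
W\ge(1-o(1))\prod_{C\in\mathcal D}(1+|w(C)|)
\ge(1-o(1))\,n^{3\varepsilon/2},
\]
contrary to (P2). This proves Claim~3.

\medskip
Now define
\[
h(z)=\frac{\Xi_H(z)}{1+z}\,
\exp\Bigl(-\sum_{\ell=1}^{\ell_0}\frac{(-z)^\ell}{\ell}\Bigr)
\prod_{C\in\mathcal C_0}\bigl(1+w(C)z^{|C|}\bigr).
\]

\noindent
Claim 4. \emph{For $0\le z\le1-\eta$ we have
$|\Xi(z)-h(z)|\le n^{-8\varepsilon+o(1)}$.}

\medskip\noindent
\emph{Proof of Claim 4.} We compare both functions with
\[
\Pi(z)=\Xi_H(z)\prod_{C\in\mathcal C}\bigl(1+w(C)z^{|C|}\bigr).
\]
For $\ell_0<\ell\le L$, the two parts of Lemma~\ref{lem:paths}
show that $\mathcal C$ contains $2^{\ell-1}/\ell$ circuits of
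length $\ell$, up to a relative error of at most
$n^{-12\varepsilon+o(1)}$. Their weights thus sum to
$(-1)^\ell/\ell$ with the same relative error. The squares of
these weights have a negligible sum, and
$\sum_{\ell>L}z^\ell/\ell$ is negligible too. Since
$\sum_{\ell\ge1}(-z)^\ell/\ell=-\log(1+z)$, we get
\[
|h(z)-\Pi(z)|\le n^{-12\varepsilon+o(1)}|\Pi(z)|.
\]
The same count and Claim~3 give
$\sum_{C\in\mathcal C}|w(C)|\le3\varepsilon\log n+O(\log L)$.
Also $\sum_{S\subseteq H}|w(S)|=O(1)$. So, when $\Pi(1)$ is
multiplied out, the moduli of its terms sum to at most
$n^{3\varepsilon+o(1)}$. In particular
$|h(z)-\Pi(z)|\le n^{-9\varepsilon+o(1)}$.

As $(1-\eta)^L$ is negligible, the terms of degree greater than
$L$ have a negligible sum in $\Pi(z)$, and by (P5) also in
$\Xi(z)$. The terms of $\Pi(z)$ that involve two intersecting
circuits contribute at most $\delta\,n^{3\varepsilon+o(1)}$. Its
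other terms of degree at most $L$ are exactly the terms
$w(S)z^{|S|}$ of $\Xi(z)$ with $S$ plain and $|S|\le L$. Claim~4
now follows from Claims~2 and~3.

\medskip
On the disc $|z-1|\le1/\ell_0$ we have $|z|^{\ell}\le e$ for
$\ell\le\ell_0$. So $h$ is analytic there and, by Claim~3,
satisfies $|h|\le n$. Lemma~\ref{lem:diff}, Claim~4, and
$2^N=n^{o(1)}$ yield $\Ext\Xi=h(1)+O(n^{-7\varepsilon})$. By
(P5),
\[
\Xi(1)=4h(1)+O(n^{-7\varepsilon}).
\]
Every circuit has $|w(C)|\le1/4$, and hence
$1+w(C)\ge e^{-2|w(C)|}$. By Claim~3 and
Lemma~\ref{lem:weights}(iii), $h(1)$ is at least a positive
constant times $n^{-6\varepsilon}$. Thus $\Xi(1)>0$, and $G$ is
colourable.
\end{proof}

\section{Main results}\label{sec:main}

\noindent Propositions~\ref{prop:typical}
and~\ref{prop:colourable} together give our first theorem.
Recall that an obstruction of excess at most $k$ has at most
$3k$ vertices.

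\begin{theorem}\label{thm:local}
For every fixed integer $k\ge0$, the probability that $G_n$ is
connected, is not $3$-edge-colourable, and contains no
obstruction of excess at most $k$ is $o(n^{-k})$.
\end{theorem}

For $t\ge2$ and $d\ge\max\{t,3\}$, let $\mathcal S(t,d)$ be the
class of cyclically $t$-edge-connected snarks of girth at least
$d$. Thus $\mathcal S(2,3)$ consists of all snarks and
$\mathcal S(4,5)$ of the nontrivial ones. Call an obstruction
\emph{admissible} for $(t,d)$ if it has girth at least $d$ and
each of its cyclic sets has $\partial\ge t$.

\begin{theorem}\label{thm:general}
If no obstruction is admissible for $(t,d)$, then
$\Pr(G_n\in\mathcal S(t,d))$ is negligible. Otherwise let
$\kappa$ be the least excess of an admissible obstruction, and
let $\mathcal K$ be the finite set of those with excess
$\kappa$. Then
\[
\Pr\bigl(G_n\in\mathcal S(t,d)\bigr)\sim
\frac{p_d}{(3n)^\kappa}\sum_{K\in\mathcal K}
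\frac{2^{|V(K)|}}{|\Aut K|}.
\]
Almost every member of $\mathcal S(t,d)$ contains exactly one
copy of a member of $\mathcal K$, and this copy is induced.
\end{theorem}

\begin{proof}
In a large cubic graph, the complement of a set of bounded size
is cyclic. Hence every obstruction of bounded order in a large
member of $\mathcal S(t,d)$ is admissible.
Theorem~\ref{thm:local} now gives the first assertion. It also
shows that, outside an event of probability $o(n^{-\kappa})$, if
$G_n\in\mathcal S(t,d)$ then $G_n$ contains a member of
$\mathcal K$.

Conversely, suppose that $G_n$ has girth at least $d$ and
contains a copy $K$ of a member of $\mathcal K$. Then $G_n$ is
uncolourable. After discarding an event of probability
$o(n^{-\kappa})$, we may assume (P3) with $k=\kappa$. By
Lemma~\ref{lem:copies}(i), we may also assume that no leafless
subgraph whose order is below a suitable constant has excess
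greater than $\kappa$. Then $K$ is induced and, by
Lemma~\ref{lem:union}, it is the only copy.

If $G_n$ is not cyclically $t$-edge-connected, take a smallest
cyclic set $X$ with $\partial(X)<t$. By (P3) its size is
bounded. It induces a connected leafless graph, which is not a
circuit because $d\ge t$, and which is not contained in $K$
because $K$ is admissible. By Lemma~\ref{lem:union} its union
with $K$ has excess greater than $\kappa$, a contradiction. So
$G_n\in\mathcal S(t,d)$.

Finally, the expected number of pairs of distinct copies of
members of $\mathcal K$ is $O(n^{-\kappa-1})$. The formula
therefore follows from Lemma~\ref{lem:copies}(ii).
\end{proof}

To \emph{insert} $I$ into an edge $xy$, delete $xy$, attach the
two dangling edges of one pair of $I$ to $x$ and $y$, and
discard the other pair. The graph $P^*$ is a hexagon whose
opposite vertices are joined by paths of length~$2$, so it has
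two orbits of edges. Let $K_1$ and $K_2$ arise from $P^*$ by
inserting $I$ into an edge outside the hexagon and into an edge
of the hexagon, respectively. Both are uncolourable and have
$17$ vertices and $23$ edges. They are Haj\'os joins of two
copies of $P^*$, a construction known from the work of Cranston
and Rabern \cite{CR} on the average degree of obstructions.

\begin{lemma}\label{lem:smallest}
For $(t,d)=(2,3)$ we have $\kappa=3$ and $\mathcal K=\{P^*\}$.
For $(t,d)=(4,5)$ we have $\kappa=6$ and
$\mathcal K=\{K_1,K_2\}$.
\end{lemma}

\begin{proof}
We start with an observation.

\medskip\noindent
Claim 1. \emph{A multigraph obstruction with at most nine
vertices, at least two of them $2$-valent, is isomorphic to
$P^*$.}

\medskip\noindent
\emph{Proof of Claim 1.} If the number of $2$-valent vertices is
odd, attach three of them to a new vertex. Join the remaining
ones in pairs. By (F3) the result is $Pg$. So the obstruction is
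contained in $P^*$, and hence equals it.

\medskip
By (F1), Claim~1 applies to every obstruction of excess at most
$3$ admissible for $(2,3)$. As $P^*$ is admissible, the first
statement follows.

Now let $K$ be admissible for $(4,5)$, with $\ex(K)\le6$. It has
at least four $2$-valent vertices. By (F1) it has at most six of
them, and at most $18$ vertices in all. By (F2) its order is
odd. So $\partial(V(K))=5$ and $|V(K)|\le17$.

\medskip\noindent
Claim 2. \emph{$K$ has a cyclic set $X$ with $\partial(X)=4$.}

\medskip\noindent
\emph{Proof of Claim 2.} Join the $2$-valent vertices of $K$ by
a matching to a new pentagon. We obtain a snark with at most
$22$ vertices which is not critical. By (F4), it has a cut of at
most four edges with two cyclic sides. If the pentagon lies on
one side, the other side is the required set. Otherwise the cut
splits both the pentagon and $K$, and so consists of two edges
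of each. The side containing at most two vertices of the
pentagon meets $K$ in a set $X$ with at most two $2$-valent
vertices, whence $\partial(X)\le4$. If $X$ is not cyclic, it is
a single vertex or a pair of adjacent $2$-valent vertices. In
the former case that side of the cut is not cyclic, and the
latter case contradicts (F1).

\medskip\noindent
Claim 3. \emph{Either $|X|\ge10$, or $X$ induces a copy of $I$.}

\medskip\noindent
\emph{Proof of Claim 3.} The number $|X|$ is even, and the girth
condition excludes $|X|\le6$. Let $|X|=8$. The induced graph is
leafless, since otherwise deleting a vertex would leave a cyclic
set with $\partial\le3$. So it arises from a cubic multigraph of
order $4$ by placing four subdividing vertices. Every such
multigraph other than $K_4$ has two edge-disjoint circuits of
length at most~$2$, which would need at least six subdividing
vertices. In $K_4$ each triangle needs at least two, and hence
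gets exactly two. Thus opposite edges get equally many. As no
quadrilateral may remain, the four edges of one quadrilateral
are subdivided once each. This graph is $I$.

\medskip
The $4$-pole induced by $X$ is colourable, so it admits two of
the four types. Any two types are precisely the types of a
$4$-pole consisting either of two edges without vertices, or of
two adjacent vertices. Replace $X$ by this $4$-pole, and discard
edges with a free end. We obtain an uncolourable multigraph
$K'$. If $|X|=8$, the replacement consists of two edges, so in
all cases $|V(K')|\le9$.

No nonempty set $Y$ in $K'$ has $\partial(Y)\le1$. Indeed, if
such a set contains no new vertex and spans no new edge, it
contradicts the admissibility of $K$ directly. Otherwise its old
vertices together with $X$ form a cyclic set in $K$ with
$\partial\le3$. By Claim~1, $K'$ therefore contains $P^*$, and
in fact $K'=P^*$. A replacement by two vertices would preserve
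$\partial(V(K))=5$, whereas $P^*$ has $\partial=3$. Hence
$|X|=8$, the replacement consists of two edges, and one of them
had both ends free. The other one is an edge of $P^*$, because
$K$ is $2$-edge-connected. So $K$ is $K_1$ or $K_2$.

Conversely, $K_i$ has girth at least $5$. We check that its
cyclic sets have $\partial\ge4$. In $Pg$, nonempty proper
subsets have $\partial\ge3$, and those of size between $2$ and
$8$ have $\partial\ge4$. This settles the cyclic sets inside $I$
or inside $P^*-xy$, where $xy$ is the edge used for the
insertion. A set meeting both parts has $\partial\ge3+3-2$ if it
spans at most one of the two connecting edges, and
$\partial\ge4+5-4$ if it spans both. Any obstruction contained
in $K_i$ is thus admissible and has excess at most $6$. By what
we have proved it has $23$ edges, so it is $K_i$ itself.
\end{proof}

\begin{theorem}\label{thm:count}
The numbers of labelled snarks and of labelled nontrivial snarks
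of order $n$ are asymptotic to
\[
\frac{128}{81}\cdot\frac{g_n}{n^3}
\qquad\text{and}\qquad
\frac{16384}{243}\,e^{-10/3}\cdot\frac{g_n}{n^6},
\]
respectively. Almost every snark contains an induced copy of
$P^*$, and almost every nontrivial snark contains an induced
copy of $K_1$ or $K_2$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:general} and Lemma~\ref{lem:smallest}.
As $|\Aut P^*|=12$, the first constant is $2^9/(12\cdot3^3)$.

Four automorphisms of $I$ preserve a given pair of dangling
edges, and two of them fix both its members. The graph $K_1$
consists of two copies of $I$ joined by an edge and by a path of
length $2$. The copies can be interchanged, so
$|\Aut K_1|=2\cdot2\cdot2$. Every automorphism of $K_2$
preserves the inserted copy of $I$, and two automorphisms of
$P^*$ preserve an edge of the hexagon, so $|\Aut K_2|=2\cdot2$.
With $p_5=e^{-10/3}$, the second constant is
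$e^{-10/3}\,2^{17}3^{-6}(\frac18+\frac14)$.
\end{proof}

\section{Defect and Fulkerson covers of typical snarks}
\label{sec:fulkerson}

\noindent Each of $P^*$, $K_1$, and $K_2$ contains $I$. We first
observe that an optimal triple of perfect matchings and a
Fulkerson cover of $Pg$ can be transferred along this subgraph.
In the terminology of \cite{KMNS1}, we exhibit a double-core
hexagon.

\begin{lemma}\label{lem:transfer}
Let $G$ be a snark containing $I$ as an induced subgraph. If
$G-V(I)$ is colourable, then $G$ has colouring defect $3$ and
admits a Fulkerson cover.
\end{lemma}

\begin{proof}
Write $I=Pg-\{u,v\}$, and let $C\subseteq I$ be the hexagon
obtained from $Pg$ by deleting $u$ and its neighbours. Each of
the six perfect matchings of $Pg$ contains two edges of $C$,
both from the same perfect matching of $C$. This divides the six
matchings into two triples. Each triple covers every edge
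outside $C$ once, and three alternate edges of $C$ twice. The
two triples cover complementary sets of edges of $C$.

The $4$-pole $G-V(I)$ admits at least two types. Since $G$ is
uncolourable, none of them is a type of $I$. So it admits both
types of the $4$-pole formed by $u$ and $v$. Each of our triples
induces a colouring of the latter $4$-pole, which can thus be
replaced by a colouring of $G-V(I)$. We obtain two triples of
perfect matchings of $G$. Each misses only three edges, and
together they cover every edge twice. The defect of a snark is
at least $3$ by \cite{St}, so it equals~$3$.
\end{proof}

\begin{theorem}\label{thm:fulkerson}
Almost all snarks, and almost all nontrivial snarks, have
colouring defect $3$ and admit a Fulkerson cover.
\end{theorem}

\begin{proof}
Let $K\in\{P^*,K_1,K_2\}$ and $\kappa=\ex(K)$. Fix a copy of $I$
in $K$, namely the inserted one if $K\ne P^*$, and an edge $e$
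joining two $3$-valent vertices of $I$. For a graph $F$
containing $K$, let $F\sim e$ arise by deleting $e$ and
suppressing its ends. If $F\sim e$ is colourable, then so is
$F-V(I)$. By Theorem~\ref{thm:count} and
Lemma~\ref{lem:transfer}, it suffices to show that only
$o(n^{-\kappa}g_n)$ snarks $G$ contain an induced copy of $K$
for which $G\sim e$ is uncolourable.

The graph $K'=K\sim e$ is simple, connected, and leafless, with
excess $\kappa-1$. We claim that it is colourable. For $K=P^*$
this holds because $Pg\sim e$ is colourable, by (F3). The same
colouring of $Pg\sim e$ gives a colouring of $I\sim e$ in which
the edges of a pair have different colours. If $K$ arises by
inserting $I$ into $xy$, take a colouring of $P^*-xy$, a colour
missing at $x$, and a colour missing at $y$. These two colours
differ because $P^*$ is uncolourable. After a permutation of
colours, the two colourings combine to one of $K'$.

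Let $X$ count the copies of $K'$ in $G_{n-2}$, and let
$\mathcal B$ be the event that $G_{n-2}$ is connected and
uncolourable. By Theorem~\ref{thm:local}, apart from an event of
probability $o(n^{1-\kappa})$, the event $\mathcal B$ implies
that there is an obstruction of excess at most $\kappa-1$. This
obstruction cannot lie in a copy of $K'$. By
Lemma~\ref{lem:union}, its union with such a copy has excess at
least $\kappa$, and so does the union of two distinct copies of
$K'$. Lemma~\ref{lem:copies}(i) gives
\[
\E[X\mathbf 1_{\mathcal B}]
\le\Pr(X=1,\ \mathcal B)+\E[X(X-1)]=o(n^{1-\kappa}).
\]

For each snark $G$ under consideration, $G\sim e$ is simple,
connected, and uncolourable. Relabel its vertices by
$1,\dots,n-2$, preserving their order. Then $G$ is determined,
up to $O(1)$ choices, by this graph, the copy of $K'$ in it, and
the two deleted labels. The number of such snarks is therefore
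$O(n^2)\cdot o(n^{1-\kappa})\,g_{n-2}$. Since $g_n/g_{n-2}$ has
order $n^3$, this is $o(n^{-\kappa}g_n)$.
\end{proof}

A cyclically $4$-edge-connected cubic graph of defect $3$ other
than $Pg$ can be covered by four perfect matchings \cite{KMNS2}.
By Theorem~\ref{thm:fulkerson}, the same is true of almost all
nontrivial snarks.

\section{Concluding remarks}

\begin{remark}
In a large critical snark, every subgraph of bounded order
avoids two adjacent vertices and is therefore colourable. By
Theorem~\ref{thm:local}, critical snarks form a negligible
fraction of all cubic graphs, and hence also of the nontrivial
snarks. In particular, Theorem~\ref{thm:fulkerson} has no
bearing on the conjectures about critical and irreducible snarks
stated in \cite{KMNS1}.
\end{remark}

\begin{remark}
Our statements concern labelled graphs. For isomorphism classes,
automorphisms would have to be taken into account. For example,
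$P^*$ has an involution fixing its three $2$-valent vertices, so
almost every snark has a nontrivial automorphism. We have not
carried out the unlabelled enumeration.
\end{remark}

Theorem~\ref{thm:general} applies to every cyclic connectivity,
but we have found the smallest admissible obstructions only in
two cases.

\begin{problem}
Determine $\kappa$ and $\mathcal K$ for $\mathcal S(5,5)$ and
$\mathcal S(6,6)$. Do almost all members of these classes have
colouring defect $3$?
\end{problem}

\end{document}
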